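# Minimax Rényi Redundancy Beyond the Constant Term and for Every Alphabet Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax Rényi redundancy of memoryless sources on $k$ letters is known up to a vanishing term when $k$ is fixed and the blocklength $n$ grows. We find the next three terms, of orders $n^{-1/2}$, $n^{-1}$ and $n^{-3/2}$. We also let $k$ be arbitrary. One scalar problem for the Poisson family determines the redundancy up to a bounded term for all $n$ and $k$, and up to a vanishing term when $n\to\infty$ and $k/n$ tends to zero or infinity. The known fixed-alphabet formula remains valid if and only if $k=o(n^{1/3})$.

## I. Introduction

A universal code pays for not knowing the source, and the price depends on how codeword lengths are averaged. Campbell [1] proposed an exponential average with a risk-aversion parameter $\lambda>0$, and Sundaresan [2] identified the corresponding mismatch penalty. Yagli, Altuğ and Verdú [3] showed that, for memoryless sources on $k$ letters, the minimax penalty is
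$$R_\lambda(n,k)=\min_Q\max_\theta D_{1+\lambda}(P_\theta^n\|Q),\tag{1}$$
where $D_{1+\lambda}$ is Rényi divergence. Their main theorem says that $R_\lambda(n,k)=J_\lambda(n,k)+o(1)$ for fixed $k$ and $\lambda$, where
$$J_\lambda(n,k)=\frac{k-1}{2}\log\frac{n}{2\pi(1+\lambda)^{1/\lambda}}+\log\frac{\Gamma(1/2)^k}{\Gamma(k/2)}.\tag{2}$$
Bondaschi and Gastpar [4] later studied the distributions that attain (1).

The endpoint cases of (2) are due to Xie and Barron [5], [6]. For $\lambda=0$, finite-blocklength bounds appear in [7]. For $\lambda=\infty$, the redundancy is the logarithm of an explicit sum. This has led to higher-order terms [8] and to results for growing alphabets [9], [10], [11]. No such sum is available for $0<\lambda<\infty$, and we know of no earlier result in this range that gives the order of the error in (2) or the alphabet sizes for which it vanishes.

We show that the error is asymptotic to a positive multiple of $n^{-1/2}$, and we find two further terms. We then determine (1) within a constant for all $n$ and $k$. The cost of the faces of the simplex is governed by a one-dimensional Poisson problem. Its solution is not explicit, but we prove that it approaches an explicit sequence faster than any power of the count.

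Several ingredients have precedents. Yang and Barron [11] use products of tilted Poisson weights for $\lambda=\infty$. Protecting a code by a mixture component of small weight is a device of [5]. Our explicit sequence is related to the generalized binomial theorem of Hara and Hino [12], and Lemma 6 is a form of analytic de-Poissonization [13]. Lemma 1 is a weighted version of the usual duality between Rényi capacity and radius [14], [15].

Section II fixes notation, Section III states the results, and Section IV proves them. The lemmas are stated and proved in the Appendices.

## II. Notation and Definitions

Logarithms are natural and $\lambda\in(0,\infty)$ is fixed. Constants $c,C>0$ and implied constants may depend on $\lambda$ and on parameters declared fixed. We abbreviate (1) and (2) by $R$ and $J$, write $|x|=\sum_i x_i$ for nonnegative vectors, and set
$$\alpha=1+\lambda,\quad \gamma=\alpha^{1/\lambda},\quad B=(2\gamma)^{-1/2},\quad a=\frac{\alpha+1}{12\alpha},\quad \Lambda_k=\frac{k\,\Gamma(k/2)}{\Gamma((k-1)/2)}.$$
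The Stirling remainder $\varepsilon(s)$ is defined by $\Gamma(s)=\sqrt{2\pi}\,s^{s-1/2}e^{-s+\varepsilon(s)}$. Thus
$$J=\frac k2\log\frac{en}{\gamma k}-\frac12\log\frac{2n}{k}+\frac12\log\gamma-\varepsilon(k/2).\tag{3}$$

Let $p_x(t)=e^{-x}x^t/\Gamma(t+1)$. To a positive sequence $q$ on $\{0,1,2,\dots\}$ we attach
$$W_x(t)=p_x(t)^\alpha q(t)^{-\lambda},\qquad F(x)=\sum_tW_x(t),\qquad \widehat W_x(\omega)=\sum_tW_x(t)e^{i\omega t}.\tag{4}$$
Frequencies always satisfy $|\omega|\le\pi$. Let $\mathcal Q$ be the set of $q$ with $F\le1$ on $[0,\infty)$. It contains $q\equiv1$. The scalar problem and its transform are
$$G(u)=\inf_{q\in\mathcal Q}\sum_tq(t)e^{-ut},\qquad \Psi(n,k)=\inf_{u>0}\{k\log G(u)+nu\}.\tag{5}$$

Direct substitution gives
$$\sum_tW_x(t)e^{\zeta t}=F(xe^{\zeta/\alpha})\exp\big(\alpha x(e^{\zeta/\alpha}-1)\big).\tag{6}$$
Hence, for $q\in\mathcal Q$, the measure $W_x$ obeys the Chernoff bounds of $\alpha^{-1}\mathrm{Poisson}(\alpha x)$. We call $x$ a *contact point* if $F(x)=1$. At such a point, (6) shows that $W_x$ is a probability law with mean $x$ and variance at most $x/\alpha$. Put $e_x(\omega)=\exp(\alpha x(e^{i\omega/\alpha}-1))$, so that $|e_x(\omega)|\le e^{-cx\omega^2}$.

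Bars refer to the reference sequence
$$\bar q(t)=\left(\frac{\Gamma(\alpha t+1)}{\alpha^{\alpha t+1}\Gamma(t+1)^\alpha}\right)^{1/\lambda},\qquad\text{for which}\quad \bar W_x(t)=\alpha\,p_{\alpha x}(\alpha t).\tag{7}$$
Let $b_s(t)$ be the coefficient of $z^t$ in $(1-z)^{-s}$. By Stirling's formula,
$$\bar q(t)=\frac{B}{\sqrt{\pi t}}\Big(1-\frac at+O(t^{-2})\Big)=B\big(b_{1/2}(t)+(2a-\tfrac14)b_{-1/2}(t)\big)+O(t^{-5/2}),\tag{8}$$
and $\max_x\bar W_x(n)=\bar W_n(n)=\sqrt{\alpha/(2\pi n)}\,(1+O(1/n))$.

We use the classical estimate for the Mittag-Leffler function [16, §18.1]: uniformly in $s\ge0$ and real $\varphi$,
$$\alpha\sum_{t\ge0}\frac{s^{\alpha t}e^{i\varphi t}}{\Gamma(\alpha t+1)}=\sum_{j:\,|\varphi+2\pi j|\le\alpha\pi/2}\exp\big(se^{i(\varphi+2\pi j)/\alpha}\big)+O(1).$$
It shows that $\sum_t\bar W_x(t)e^{i\omega t}=e_x(\omega)+O(e^{-cx})$ in a complex neighborhood of $[-\pi,\pi]$. By Cauchy's estimates,
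$$\Big|\partial_\omega^j\Big(\sum_t\bar W_x(t)e^{i\omega t}-e_x(\omega)\Big)\Big|\le C_je^{-cx}.\tag{9}$$
In particular $\bar F(x)=1+O(e^{-cx})$, and $\bar W_x$ obeys the same Chernoff bounds up to a constant factor.

## III. Statement of the Results

Lemma 3 shows that the following limit exists and satisfies the stated bound:
$$\beta=\lim_{u\downarrow0}\big(G(u)/B-u^{-1/2}\big)\ \ge\ \tfrac12\log2.\tag{10}$$

**Theorem 1** (*Higher-Order Asymptotics*). There are constants $\beta_1$ and $\beta_2\ge0$, depending only on $\lambda$, such that for every fixed $k\ge2$,
$$\begin{aligned}e^{R-J}=1&+\frac{\Lambda_k\beta}{\sqrt n}+\frac{(k-1)^2a+\frac14k(k-1)(k-2)\beta^2}{n}\\&+\frac{\Lambda_k}{n^{3/2}}\Big(\beta_2+\frac{k-3}2\beta_1+(k-2)^2a\beta+\frac{(k-1)(k-2)(k-3)}{12}\beta^3\Big)+o(n^{-3/2}).\end{aligned}\tag{11}$$

The constants $\beta_1,\beta_2$ are constructed from the scalar problem in Section IV-B. With $a=1/12$ and $\beta=\sqrt2/3$, the first two corrections become those found in [8] for $\lambda=\infty$.

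**Theorem 2** (*Arbitrary Alphabet Size*). Write
$$R_\lambda(n,k)=\Psi(n,k)-\frac12\log\Big(1+\frac{2n}k\Big)+\rho(n,k).\tag{12}$$
Then $|\rho(n,k)|\le C$ for all $n\ge1$ and $k\ge2$. Uniformly for $2\le k\le n$,
$$\rho(n,k)=\frac{\log(1+\lambda)}{2\lambda}-\varepsilon(k/2)+O\big(\sqrt{k/n}\big).\tag{13}$$
If $n\to\infty$ and $k/n\to\infty$, then
$$\rho(n,k)\to\frac1{2\lambda}\log\frac1{1-\xi},\tag{14}$$
where $\xi\in(0,1)$ solves $\xi=1-e^{-\alpha\xi}$.

**Corollary** (*Range of the Fixed-Alphabet Formula*). Uniformly for $2\le k\le n$,
$$R=J+\frac{\beta k^{3/2}}{\sqrt{2n}}+\Big(a-\frac38\beta^2\Big)\frac{k^2}n+O\Big(\frac{k^{5/2}}{n^{3/2}}+\sqrt{\frac kn}\Big).\tag{15}$$
For any sequence $k=k(n)\ge2$, we have $R-J\to0$ if and only if $k=o(n^{1/3})$.

We do not identify the bounded term $\rho$ when $k$ is proportional to $n$, and we have no closed form for $G$ or $\beta$. No uniformity in $\lambda$ is claimed.

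## IV. Proofs

### A. Product codes and product priors

The count vector $t$, with $|t|=n$, is sufficient. We therefore work with its multinomial law $P_\theta$ and with codes that are uniform on each type class. If $\theta=x/|x|$, then $P_\theta(t)=\prod_ip_{x_i}(t_i)/p_{|x|}(n)$. For a positive sequence $q$, let $Q_q(t)=\prod_iq(t_i)/q^{*k}(n)$ and
$$U=\log\frac{q^{*k}(n)}{\bar q(n)},\qquad \mathcal F(x)=\frac{(W_{x_1}*\cdots*W_{x_k})(n)}{\bar W_{|x|}(n)}.$$
Since $p_s(n)^\alpha=\bar W_s(n)\bar q(n)^\lambda$,
$$D_\alpha(P_\theta\|Q_q)=U+\lambda^{-1}\log\mathcal F(x).\tag{16}$$
In particular, $\mathcal F(x)$ depends only on $\theta$.

For the converses, suppose that a measure $\nu$ on $[0,\infty)$ satisfies, for some $u\ge0$,
$$\int W_x(t)\,\nu(dx)=q(t)e^{-ut}\qquad\text{for all }t.\tag{17}$$
Let $\mathbb E_n$ and $\mathbb P_n$ refer to the law of $(X,T)$ proportional to $\prod_iW_{x_i}(t_i)\nu(dx_i)$ on $\{|t|=n\}$. Under this law $T\sim Q_q$, and the $X_i$ are independent given $T$.

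**Proposition 1.** For every bounded $\psi=\psi(X)\ge0$ with $\mathbb E_n\psi>0$,
$$R\ge U+\frac1\lambda\log\frac{\big(\mathbb E_n\big[\mathbb E_n[\psi|T]^{1/\alpha}\big]\big)^\alpha}{\mathbb E_n[\psi/\mathcal F]}.\tag{18}$$

*Proof.* For any prior on $\theta$, Hölder's inequality gives Sibson's bound [14],
$$e^{\lambda R}\ge\Big(\sum_t\big(\mathbb E\,P_\theta(t)^\alpha\big)^{1/\alpha}\Big)^\alpha.$$
Take $\theta=x/|x|$ under the normalization of $\psi(x)\bar W_{|x|}(n)\nu^{\otimes k}(dx)$. This measure has mass $e^{-un}q^{*k}(n)\mathbb E_n[\psi/\mathcal F]$. Its integral of $P_\theta(t)^\alpha$ is $\bar q(n)^{-\lambda}e^{-un}\prod_iq(t_i)^\alpha\,\mathbb E_n[\psi|T=t]$. Substitution gives (18). ∎

For each $u>0$, Lemma 1 supplies a minimizer $q_u$ for $G(u)$ and a measure $\nu_u$, carried by its contact points, that satisfies (17).

### B. The limiting weights for Theorem 1

In Sections IV-B to IV-D, $k$ is fixed. By Lemma 2, along a sequence $u\downarrow0$ chosen independently of $k$, the $q_u$ converge pointwise to some $q\in\mathcal Q$ with
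$$|(\bar q(t)/q(t))^\lambda-1|\le C_m(1+t)^{-m}\qquad\text{for all }m,t.\tag{19}$$
By Lemma 2(iii), we may assume that the $\nu_u$ converge vaguely to a measure $\nu_0$ satisfying (17) with $u=0$. The functions $F$ converge locally uniformly, so $\nu_0$ is carried by the contact set $\mathcal C$ of $q$.

Write $q=B(b_{1/2}+(2a-\frac14)b_{-1/2}+d)$. Then $d(t)=O(t^{-5/2})$, and $\sum_td(t)=\beta$ by Lemma 2(i) and (10). Define $\beta_1=-\sum_tt\,d(t)$. By Lemma 7, Theorem 1 reduces to
$$R=U+\Lambda_k\beta_2n^{-3/2}+o(n^{-3/2}).\tag{20}$$

By (6), (9) and (19), each $x^jF^{(j)}(x)$ with $j\ge1$ is bounded and decays faster than any power. Put $K(x)=-x^2F''(x)/(2\alpha)$, with $K(0)=0$. This function is continuous, and nonnegative on $\mathcal C$. Also $(xF')^2\le C(1-F)$, because $1-F(e^s)$ is nonnegative and has bounded second derivative in $s$. Lemma 6 therefore gives, for $|x|=n$,
$$\mathcal F(x)=\prod_iF(x_i)+\frac1n\sum_iK(x_i)+O\Big(\frac1n\sum_i(1-F(x_i))+n^{-2}\Big).\tag{21}$$

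Let $\mathcal A$ be the cone of real sequences $\phi$ that eventually equal a positive multiple of $(1+t)^{-11}$, and write $W\phi(x)=\sum_tW_x(t)\phi(t)$. For continuous $f$ on $\mathcal C$ with $(1+x)^{11}f(x)$ vanishing at infinity, set
$$\sigma(f)=\inf\Big\{\sum_tq(t)\phi(t):\ \phi\in\mathcal A,\ W\phi\ge f\text{ on }\mathcal C\Big\}.$$
This functional is sublinear, and $\int f\,d\nu_0\le\sigma(f)\le C\sup(1+x)^{11}|f|$. Define
$$\beta_2=\sigma(K)/(\lambda B).$$

By Hahn–Banach, some linear functional dominated by $\sigma$ agrees with it at $K$. It is positive, since $\sigma(f)\le0$ for $f\le0$. It is therefore integration against a measure $\nu$ on $\mathcal C$. Testing against $f(x)=\pm W_x(t)$ shows that $\nu$ satisfies (17) with $u=0$. By construction, $\int K\,d\nu=\lambda B\beta_2$.

### C. Proof of the converse of Theorem 1

We use this $\nu$ in Proposition 1. Let $Z=\sqrt{\alpha/n}\,(|X|-n)$, and let $N$ be standard normal. Lemma 8 gives, uniformly in $T$,
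$$\mathbb E_n[Z^j|T]=\mathbb EN^j+O(1/n)\qquad(j\text{ even}).$$
Indeed, when $Z^j$ is expanded in the variables $\sqrt{\alpha/n}\,(X_i-T_i)$, odd powers occur in pairs, and each has expectation $O(n^{-1/2})$.

Fix $\eta>0$. By density of polynomials in Gaussian $L^2$ spaces, there is an even polynomial $f\ge0$ with $\mathbb Ef(N)=1$ and $\mathbb EN^2f(N)\le\eta$. Take $\psi=f(Z)1\{|Z|\le n^{1/8}\}$. Then $\mathbb E_n[\psi|T]=1+O(1/n)$, so the numerator in (18) is $\mathbb E_n\psi+O(n^{-2})$.

Apply (21) at $x=nX/|X|$. Each $X_i$ is a contact point, so on $\{|Z|\le n^{1/8}\}$ Taylor's formula gives
$$1-F(x_i)=n^{-1}\big[Z^2K(X_i)+o(1)(1+X_i)^{-2}\big].$$
Consequently, uniformly on this event,
$$\frac1{\mathcal F(X)}=1-\frac1n\sum_i\big[(1-Z^2)K(X_i)+o(1)(1+X_i)^{-2}\big]+O(n^{-2}).$$

We have $\mathbb P_n[T_1=t]=q(t)q^{*(k-1)}(n-t)/q^{*k}(n)$, and $q^{*j}(n)\sim B^jn^{j/2-1}/\Gamma(j/2)$ by (8), (19) and Lemma 7. Thus $k\sqrt n\,\mathbb P_n[T_1=t]$ is bounded in $n$ and $t$, and tends to $\Lambda_kq(t)/B$. Lemma 8 and Cauchy–Schwarz give
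$$\mathbb E_n\big[\psi(1+Z^2)(1+X_1)^{-2}\,\big|\,T\big]\le C(1+T_1)^{-2}.$$
Given $T_1=t$, the variable $Z-\sqrt{\alpha/n}\,(X_1-t)$ is independent of $X_1$, and its moments tend to those of $N$. Dominated convergence in $t$ now yields
$$\mathbb E_n[\psi/\mathcal F]=\mathbb E_n\psi-\frac{\Lambda_k}{Bn^{3/2}}\,\mathbb E[(1-N^2)f(N)]\int K\,d\nu+o(n^{-3/2}).$$
By (18), $R\ge U+(1-\eta)\Lambda_k\beta_2n^{-3/2}-o(n^{-3/2})$. Let $\eta\downarrow0$. ∎

### D. Proof of the achievability of Theorem 1

Fix $\eta>0$. Choose $\phi\in\mathcal A$ with $W\phi>K$ on $\mathcal C$ and $\sum q\phi\le\lambda B(\beta_2+\eta)$. For large $x$ we have $W\phi(x)\ge cx^{-11}>K(x)$. The set $\{K\ge W\phi\}$ is therefore compact and disjoint from $\mathcal C$. It follows that $K-W\phi\le C(1-F)$ on $[0,\infty)$.

For large $n$, define $q_n^{-\lambda}=q^{-\lambda}(1-\phi/n)$. This replaces $F$ by $F-W\phi/n$. Put $g=\max_i(1-F(x_i))$. Lemma 6, used as in (21), shows that for $|x|=n$ the function $\mathcal F$ of $q_n$ is at most
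$$1-g+\frac1n\sum_i(K-W\phi)(x_i)+O(g/n+n^{-2})\le1+O(n^{-2}).$$
Passing from $q$ to $q_n$ changes $\sum d$ by $\sum q\phi/(\lambda Bn)+O(n^{-2})$, and changes $\sum t\,d(t)$ by $O(1/n)$. By (16) and Lemma 7,
$$R\le U+\Lambda_k(\beta_2+\eta)n^{-3/2}+O(n^{-2}).$$
This completes the proof of (20). ∎

### E. Proof of the converse of Theorem 2

From now on, $u$ is a minimizer in the definition of $\Psi$, and $q=q_u$, $\nu=\nu_u$. A minimizer exists because $G$ is continuous, $G\ge1$ and $G(0+)=\infty$. Let $(X_i,T_i)$ be independent with law $\nu(dx)W_x(t)/G(u)$, and let $S=|T|$. By Lemma 1, $X_i$ and $T_i$ have mean $\mu=n/k$. The law $\mathbb P_n$ is the conditional law given $S=n$, and
$$U=\Psi+\log\frac{\mathbb P[S=n]}{\bar q(n)},\qquad \mathbb E_n[\psi/\mathcal F]=\frac{\mathbb E[\psi\,\bar W_{|X|}(n)]}{\mathbb P[S=n]}.\tag{22}$$
We split at a small constant $u_0$. By Lemmas 3 and 4, $u\asymp k/n$ if $u\le u_0$, and $k\ge cn$ otherwise.

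*The case $u\le u_0$.* For $k<14$, (13) follows from Theorem 1, (3) and (29). So assume $k\ge14$. By Lemma 5,
$$U=\Psi-\tfrac12\log(2n/k)+\tfrac12\log\gamma-\varepsilon(k/2)+O(\sqrt u),\tag{23}$$
and (18) with $\psi=1$ gives $R\ge U-C\sqrt u$.

*The case $u>u_0$.* Lemma 4 gives $\mathbb P[S=n]\asymp n^{-1/2}$. Hence $U=\Psi+O(1)$ and $\mathbb E_n[1/\mathcal F]\le C$, so $R\ge\Psi-C$.

*The limit $n\to\infty$, $k/n\to\infty$.* Here $u\to\infty$. Fix $\eta>0$ and let $A=\{\,||X|-n|\le\eta\sqrt n\,\}$. By Lemma 4(iii),
$$\operatorname{Var}X_1\sim\xi\mu,\qquad \operatorname{Var}(X_1|T_1=0)\sim\xi(1-\xi)\mu,\qquad \mathbb EX_1^3=O(\mu).$$
Lyapunov's theorem gives $\mathbb P[A]\to\mathbb P[\sqrt\xi\,|N|\le\eta]$.

Put $m_0=\mathbb E[X_1|T_1=0]$ and $V_i=(X_i-m_0-(\xi-m_0)T_i)1\{T_i\ge1\}$. On $\{S=n\}$,
$$|X|-n=\sum_i(V_i-\mathbb EV_i)+\sum_{i:\,T_i=0}(X_i-m_0).$$
Lemma 4(iii) gives $\mathbb EV_i^2=o(\mu)$. By Lemma 4(ii), conditioning on $S=n$ changes the law of either half of the coordinates by a bounded density. The first sum is thus $o(\sqrt n)$ in $\mathbb P_n$-probability. Given $T$, the second sum has between $k-n$ and $k$ i.i.d. terms. Therefore, in $\mathbb P_n$-probability,
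$$\mathbb P[A|T]\to\mathbb P\big[\sqrt{\xi(1-\xi)}\,|N|\le\eta\big].$$
Also $\mathbb P[S=n]\sim(2\pi n)^{-1/2}$. Hence $U=\Psi+\frac12\log\gamma+o(1)$ and $\mathbb E_n[1_A/\mathcal F]\le(\sqrt\alpha+o(1))\mathbb P[A]$. Taking $\psi=1_A$ in (18), and then letting $\eta\downarrow0$, gives the lower bound in (14). ∎

### F. Proof of the achievability of Theorem 2

Let $x=n\theta$. Given a threshold $M$, put $H=\sum_{i:\,x_i>M}x_i$. When $H$ is small we use $Q_q$, together with
$$\mathcal F(x)\le\frac1{2\pi\bar W_n(n)}\int_{-\pi}^\pi\prod_i|\widehat W_{x_i}(\omega)|\,d\omega.\tag{24}$$
When $H$ is large we use $Q_{q'}$, where
$$q'(t)=q(t)\exp\big(\kappa t\,1\{t>M/2\}\big),\qquad \kappa=\frac{\lambda}{2\alpha}\min\{u,1\}.$$
We have $q'\in\mathcal Q$. For $x>M$, splitting the sum at $t=x/2$ bounds the function $F$ of $q'$ by $e^{-cx}+e^{-\lambda\kappa x/2}$. This is at most $e^{-c\kappa x}$ if $\kappa M$ is large. Since $q'^{*k}(n)\le e^{un}(\sum_tq'(t)e^{-ut})^k$, identity (16) gives
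$$D_\alpha(P_\theta\|Q_{q'})\le\Psi+k\,\mathbb E[e^{\kappa T_1};T_1>M/2]-c\kappa H+C\log(n+1),\tag{25}$$
with $c,C$ independent of $M$.

*The case $u\le u_0$, $k\ge14$.* Take $M=Lu^{-1}\log(2/u)$, choosing first $L$ large and then $u_0$ small. Use the code $(1-\frac1n)Q_q+\frac1nQ_{q'}$.

Suppose $H>n\sqrt u$. Then also $H>M$, so
$$uH\ge\max\{nu^{3/2},L\log(2/u)\}\ge\tfrac L2\log n.$$
The last step follows by comparing $u$ with $n^{-1/2}$, since $n\ge c/u_0$ is large. By (26), the second term in (25) is at most $ku\le C\sqrt u\cdot uH$. The right side of (25) is therefore at most $\Psi-3\log n$. By (23), the divergence from the mixture is at most $U$.

Suppose $H\le n\sqrt u$. In (24), keep only the factors with $u^{-1/2}\le x_i\le M$, and bound the rest by one. The retained $x_i$ sum to $n(1-O(\sqrt u))$. Put $\delta=u^6$. For a retained coordinate, $|\widehat W_{x_i}|^2-|e_{x_i}|^2$ is even in $\omega$ and nonpositive at zero. By Lemma 2(ii), its second derivative is at most $\delta^2$. Hence
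$$|\widehat W_{x_i}(\omega)|^2\le|e_{x_i}(\omega)|^2+\delta^2\omega^2.$$
The factor $|\widehat W_{x_i}(\omega)|$ is thus at most $|e_{x_i}(\omega)|e^{\delta\omega^2/2}$ if $|e_{x_i}(\omega)|^2\ge\delta$, and at most $\sqrt{2\delta}$ otherwise. In both cases it is at most $e^{-cx_i\omega^2/M}$. Distinguishing whether the second case ever occurs, we get
$$\prod_i|\widehat W_{x_i}(\omega)|\le|e_{n'}(\omega)|+(2\delta)^{1/4}e^{-cn\omega^2/M},\qquad n'=n(1-C\sqrt u).$$
Now $\frac1{2\pi}\int|e_s|=\sqrt{\alpha/(2\pi s)}\,(1+O(1/s))$ and $M\le u^{-2}$. So (24) gives $\mathcal F\le1+C\sqrt u$, and $R\le U+C\sqrt u$. With (23), this proves (13) for $u\le u_0$.

*The case $u>u_0$.* Fix $\eta\in(0,\frac12]$ and use $(1-\eta)Q_q+\eta Q_{q'}$. By Lemma 4(i), the second term in (25) is at most $Cne^{-cM}$. For a large constant $M=M(\eta)$ and $H>\eta n$, the right side of (25) is then at most $\Psi-c\eta n+C\log(n+1)$.

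For $H\le\eta n$, we use the scalar inequality
$$|\widehat W_x(\omega)|\le\min\big\{F(x),\ \exp\big(-W_x(0)W_x(1)(1-\cos\omega)\big)\big\}.$$
By Lemma 4(i), $F(x)\le e^{-x}$ on $[0,x_0]$, and $W_x(0)W_x(1)\ge c$ on $[x_0,M]$. Thus $|\widehat W_x(\omega)|\le e^{-cx\omega^2}$ for $x\le M$, and (24) gives $\mathcal F\le C$. Taking $\eta=\frac12$ proves $R\le\Psi+C$. Hence $\rho$ is bounded, which also gives (13) for $u>u_0$.

*The limit $n\to\infty$, $k/n\to\infty$.* Keep the last code. By Lemma 4(iii), $W_x(0)W_x(1)/x$ is close to $1-\xi$ for $x$ near $\xi$, and $F(x)\le e^{-cx}$ on the rest of $[0,M]$. So there is $\omega_0=\omega_0(\eta)>0$ such that, for large $u$,
$$|\widehat W_x(\omega)|\le\exp\big(-\tfrac12(1-\eta)(1-\xi)x\omega^2\big)\qquad(x\le M,\ |\omega|\le\omega_0).$$
For $H\le\eta n$, the other frequencies contribute an exponentially small amount to (24). Hence
$$\mathcal F\le\frac{1+o(1)}{(1-\eta)\sqrt{\alpha(1-\xi)}}.$$
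Since $U=\Psi+\frac12\log\gamma+o(1)$, letting $\eta\downarrow0$ gives the upper bound in (14). ∎

### G. Proof of the Corollary

Combining (3), (12), (13) and (29) gives (15). If $k=o(n)$, it follows that $R-J=(\beta+o(1))k^{3/2}/\sqrt{2n}+o(1)$, and $\beta>0$.

Along a subsequence with $k\ge cn$, the minimizer $u$ is bounded away from zero. Then (28) gives $\Psi\ge\frac k2\log\frac{en}{\gamma k}+ck$. By (3) and (12), $R-J\ge ck-\log k-C\to\infty$. ∎

## Appendix A. The Scalar Optimizer

**Lemma 1.** For each $u>0$, some $q=q_u\in\mathcal Q$ attains $G(u)$, and some measure $\nu=\nu_u$ carried by its contact points satisfies (17). The law $P(t)=q(t)e^{-ut}/G(u)$ has mean $\mu=-G'(u)/G(u)$, and
$$\sum_tq(t)^\alpha e^{-ut}\le G(u),\qquad 1\le G(u)\le\frac1{1-e^{-u}},\qquad P(t)\le e^{-\lambda ut/\alpha}.\tag{26}$$

*Proof.* Maximize $\sum_t(e^{-\lambda ut}m(t))^{1/\alpha}$, where $m(t)=\int p_x(t)^\alpha\nu_1(dx)$, over subprobability measures $\nu_1$ on $[0,\infty)$. The functional is vaguely continuous on a compact set. It therefore attains its maximum $A$, at a measure of mass one. Compare this measure with $(\nu_1+\epsilon\delta_x)/(1+\epsilon)$ and let $\epsilon\downarrow0$. Fatou's lemma gives $m>0$ and
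$$\sum_te^{-\lambda ut/\alpha}m(t)^{-\lambda/\alpha}p_x(t)^\alpha\le A.$$
Thus $q(t)=A^{1/\lambda}(e^{ut}m(t))^{1/\alpha}$ lies in $\mathcal Q$, and $\nu=A^{\alpha/\lambda}\nu_1$ satisfies (17). Summing (17) shows that $\int F\,d\nu$ equals the mass of $\nu$, so $F=1$ almost everywhere.

For any $q'\in\mathcal Q$, integrating its constraint against $\nu$ gives
$$\sum_te^{-ut}q^\alpha q'^{-\lambda}\le\sum_te^{-ut}q.$$
Hölder's inequality then gives $\sum e^{-ut}q\le\sum e^{-ut}q'$, so $q$ is optimal. The choice $q'\equiv1$, and the bound $q(0)\ge1$ from $F(0)\le1$, give (26).

By Hölder's inequality, $\mathcal Q$ is closed under geometric means and $\log G$ is convex. It lies below $u'\mapsto\log\sum q_u(t)e^{-u't}$, which is smooth near $u$, and touches it at $u$. So it is differentiable there, with the stated derivative. ∎

## Appendix B. The Scalar Problem for Small $u$

**Lemma 2.** Fix $m,L\ge1$ and let $M=Lu^{-1}\log(2/u)$. Uniformly for $0<u\le1$, the pair $q=q_u$, $\nu=\nu_u$ satisfies:

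(i) $\sum_t(1+t)^m|q(t)-\bar q(t)|e^{-ut}\le C$.

(ii) $|(\bar q(t)/q(t))^\lambda-1|\le C(1+t)^{-m}$ for $t\le4M$. Also $|\partial_\omega^j(\widehat W_x-e_x)|\le C(1+x)^{-m}$ for $x\le M$ and $j\le2$.

(iii) $\nu(I_j)\le C$ for all $j\ge0$, where $I_j=[j^2,(j+1)^2)$.

*Proof.* We prove a weighted energy estimate for each integer $m\ge1$. Put
$$y=(\bar q/q)^\lambda,\qquad h=(y-1)(1-y^{-\alpha/\lambda})\ge0,\qquad v=\alpha(e^{u/\alpha}-1),\qquad \chi(x)=x^{m-1/2}e^{-vx}.$$
A Gamma integral gives $\int\chi(x)\bar W_x(t)\,dx=e^{-ut}\bar q(t)w(t)$, where
$$w(t)=\frac{\alpha\,\Gamma(\alpha t+m+\frac12)}{(\alpha+v)^{m+1/2}\,\Gamma(\alpha t+1)\,\bar q(t)}.$$
By Stirling's formula in a sector, $w(t)\asymp(1+t)^m$ and $|w^{(j)}(t)|\le C_j(1+t)^{m-j}$ for real $t\ge0$. Define
$$\mathcal E=\sum_te^{-ut}\bar q\,w\,h,\qquad \mathcal G=\int\chi(1-F)\,dx,\qquad \Theta(x)=\sum_tw(t)(\bar W_x-W_x)(t).$$
Since $W_x=y\bar W_x$, the definition of $w$ and (17) give
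$$\sum_te^{-ut}\bar q\,w\,(y-1)=\int\chi(F-\bar F)\,dx,\qquad \sum_te^{-ut}\bar q\,w\,(y-1)y^{-\alpha/\lambda}=-\int\Theta\,d\nu.$$
These converge absolutely, because $\sum_tw(W_x+\bar W_x)\le C(1+x)^m$ and $\nu$ has all moments by (26) and Jensen's inequality. Subtracting and using (9),
$$\mathcal E+\mathcal G=\int\chi(1-\bar F)\,dx+\int\Theta\,d\nu\le C+\int|\Theta|\,d\nu.\tag{27}$$

*Step 1: a bound at contact points.* We claim that every contact point $x\ge1$ satisfies
$$|\Theta(x)|\le Cx^{m-3/4}g(x)+Cx^{-2},\qquad g(x)=\int_{|x'-x|\le\sqrt x}(1-F(x'))\,dx'.$$
Let $f(\zeta)=\sum_t(\bar W_x-W_x)(t)e^{\zeta(t-x)/\sqrt x}$. By (6) and (9), each derivative of $f$ is bounded on $[-\frac12,\frac12]$, uniformly in $x$ and $u$. Moreover,
$$|f(0)|\le Ce^{-cx},\qquad\int_{-1/2}^{1/2}|f|\le Cx^{-1/2}g(x)+Ce^{-cx}.$$
Take $l=8(m+2)$ and $\epsilon=\frac12x^{-1/8}$. Taylor's formula and equivalence of norms on polynomials of degree less than $l$ give
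$$|f^{(j)}(0)|\le C\epsilon^{-j-1}\int_{-\epsilon}^\epsilon|f|+C\epsilon^{l-j}\qquad(1\le j<l).$$
The Taylor remainder of order $l$ of $w$ at $x$ is at most $Cx^{m-l}|t-x|^l$ for all $t\ge0$. Hence
$$\Theta(x)=\sum_{j<l}\frac{w^{(j)}(x)}{j!}x^{j/2}f^{(j)}(0)+O(x^{m-l/2}).$$
The claim follows because $-j/2+(j+1)/8\le-1/4$ for $j\ge1$.

*Step 2: the mass of $\nu$.* Let $I_j^+=\bigcup_{|i-j|\le2}I_i$. For a contact point $x\in I_j$, Chebyshev's inequality gives $W_x(I_j^+)\ge3/4$. Since $\alpha>1$, we have $q/\bar q=y^{-1/\lambda}\le C_\eta+\eta h$ for every $\eta>0$. Also $\sum_{t\in I_j^+}\bar q(t)\le C$. So (17) yields
$$\nu(I_j)\le C_\eta e^{-u(j-2)_+^2}+C\eta\sum_{t\in I_j^+}e^{-ut}\bar q\,h.$$

*Step 3: absorption.* Bound $\int|\Theta|\,d\nu$ interval by interval, using Step 2. As $|\Theta|\le C(1+x)^m$, the second terms contribute at most $C\eta\mathcal E$. Fix $\eta$ so that this is at most $\mathcal E/2$.

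For the first terms, the indices $j>1/u$ contribute at most $C\sum_{j>1/u}j^{2m}e^{-u(j-2)_+^2}\le C$. For $1\le j\le1/u$ we have $e^{-u(j-2)_+^2}\le Ce^{-vx'}$ on $I_j^+$, because $v=u+O(u^2)$. By Step 1, such an index contributes at most
$$Cj^{-1/2}\int_{I_j^+}\chi(1-F)\,dx+Cj^{-4}.$$
For a large constant $j_0$, the sum over $j>j_0$ is at most $\mathcal G/2+C$. The indices $j\le j_0$ contribute $O(1)$. Thus (27) gives $\mathcal E+\mathcal G\le C$.

It follows that $e^{-ut}h(t)\le C_m(1+t)^{-m}$ for every $m$. Now $|y-1|+|q/\bar q-1|\le C(\sqrt h+h)$, and $e^{ut}\le C(1+t)^{4L}$ for $t\le4M$. This gives (i) and the first part of (ii). The second part follows from (9) and the Chernoff bounds for $t<x/2$ and $t>4M$. Step 2 gives (iii). ∎

**Lemma 3.** As $u\downarrow0$,
$$G(u)=B\big(u^{-1/2}+\beta+2au^{1/2}+O(u)\big),\qquad \mu=(2u)^{-1}(1+O(\sqrt u)).$$
For all $u>0$,
$$G(u)\ge B\big(u^{-1/2}+\tfrac12\log2\big).\tag{28}$$
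For $k\le n$,
$$\Psi=\frac k2\log\frac{en}{\gamma k}+\frac{\beta k^{3/2}}{\sqrt{2n}}+\Big(a-\frac38\beta^2\Big)\frac{k^2}n+O\Big(\frac{k^{5/2}}{n^{3/2}}\Big).\tag{29}$$

*Proof.* By Lemmas 1 and 2(i), $G(u)-\sum\bar q(t)e^{-ut}$ has a bounded derivative on $(0,1]$. The first two assertions follow from (8) and $\sum b_s(t)e^{-ut}=(1-e^{-u})^{-s}$.

Let $\nu'$ be a measure of finite mass $\|\nu'\|$, and put $m(t)=\int p_x(t)^\alpha d\nu'$. Every $q\in\mathcal Q$ has $\sum mq^{-\lambda}\le\|\nu'\|$. The inequality of arithmetic and geometric means therefore gives
$$G(u)\ge\frac\alpha\lambda\sum_t(e^{-\lambda ut}m(t))^{1/\alpha}-\frac{\|\nu'\|}\lambda.$$
Take $\nu'(dx)=Be^{u/(2\alpha)}(\pi x)^{-1/2}e^{-vx}dx$, with $v$ as in Lemma 2. Then
$$\|\nu'\|=B\big(\alpha(1-e^{-u/\alpha})\big)^{-1/2}\le B(1-e^{-u})^{-1/2},\qquad m(t)=e^{-ut}(Bb_{1/2}(t))^\alpha e^{\vartheta(\alpha t)-\alpha\vartheta(t)},$$
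where $\Gamma(t+\frac12)=\sqrt{2\pi}\,t^te^{-t+\vartheta(t)}$. Since $(\log\Gamma)'(t+\frac12)>\log t$, the function $\vartheta$ increases from $-\frac12\log2$ to $0$. So the last factor in $m(t)$ is at least one, and equals $2^{\lambda/2}$ at $t=0$. Hence
$$G(u)/B\ge(1-e^{-u})^{-1/2}+\frac\alpha\lambda\big(2^{\lambda/(2\alpha)}-1\big),$$
which implies (28).

For (29), we may assume that $s=k/(2n)$ is small. By Lemma 4(i) and the expansion of $\mu$, the minimizer is $u=se^\delta$ with $\delta=O(\sqrt s)$. For such $\delta$,
$$\log G(u)+\frac u{2s}=\frac12\log\frac{en}{\gamma k}+\beta\sqrt s+\Big(2a-\frac{\beta^2}2\Big)s+\frac{\delta^2}4+\frac{\beta\delta\sqrt s}2+O(s^{3/2}).$$
The explicit terms are smallest at $\delta=-\beta\sqrt s$, which gives (29). ∎

## Appendix C. Lemmas for the Proof of Theorem 2

Here $(X_i,T_i)$ and $S$ are as in Section IV-E. Statements involving $n$ and $k$ assume $k\mu=n$.

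**Lemma 4.** Fix $u_0>0$ and let $u\ge u_0$.

(i) We have $q(0),q(1)\asymp1$, $\mu\asymp e^{-u}$, and $P(t)\le C\mu e^{-\lambda u(t-1)/\alpha}$ for $t\ge1$. There is a constant $x_0>0$ with $F(x)\le e^{-x}$ on $[0,x_0]$.

(ii) We have $\mathbb P[S=n]\asymp n^{-1/2}$. Any sum of at least $\lfloor k/2\rfloor$ of the $T_i$ has point probabilities $O(n^{-1/2})$. If $n,u\to\infty$, then $\mathbb P[S=n]\sim(2\pi n)^{-1/2}$.

(iii) Put $\tau=\xi e^{-\alpha\xi/\lambda}$. As $u\to\infty$, we have $q(0)\to1$ and $q(1)\to\tau$. The function $F$ converges locally uniformly to $F_\infty(x)=e^{-\alpha x}(1+\tau^{-\lambda}x^\alpha)$, which equals one only at $0$ and $\xi$. Moreover $W_\xi(0)\to1-\xi$, $W_\xi(1)\to\xi$, and
$$\mathbb P[X_1>0]\sim\mu/\xi,\qquad\mathbb E[|X_1-\xi|^3;X_1>0]=o(\mu),\qquad\mathbb E[T_1^3;T_1\ge2]=o(\mu).$$

*Proof.* (i) Feasibility gives $q(0)\ge1$ and $q(1)\ge c$. By (26), $\sum_{t\ge1}q(t)^\alpha e^{-ut}\le G-1\le Ce^{-u}$. This proves the bounds on $q$, $\mu$ and $P$. For $x\le1$ and $t\ge1$ we have $W_x(t)\le e^\alpha x^\alpha W_1(t)$. So $F(x)\le e^{-\alpha x}+e^\alpha x^\alpha$, which is at most $e^{-x}$ for small $x$.

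(ii) By (i), $P(0)P(1)\ge c\mu$ and $\mathbb ET_1^3\le C\mu$. Hence $\operatorname{Var}T_1\asymp\mu$ and $|\widehat P(\omega)|\le e^{-c\mu\omega^2}$, which gives the upper bounds. Near zero,
$$\log\widehat P(\omega)=i\mu\omega-\tfrac12\omega^2\operatorname{Var}T_1+O(\mu|\omega|^3).$$
Fourier inversion gives $\sqrt{2\pi k\operatorname{Var}T_1}\,\mathbb P[S=n]\to1$ as $n\to\infty$, uniformly in $u$. If $u\to\infty$, then $\operatorname{Var}T_1\sim\mu$. For bounded $n$ and $k\ge n$, use $\mathbb P[S=n]\ge\binom knP(1)^nP(0)^{k-n}\ge c$. Only finitely many pairs $(n,k)$ remain.

(iii) The function $(e^{\alpha x}-1)/x^\alpha$ has its unique minimum $\tau^{-\lambda}$ at $\xi$. This proves the assertion about $F_\infty$. Since $\sum_{t\ge2}x^{\alpha t}/t!^\alpha\le e^{\alpha x}-1$, it also shows that $(1,\tau+\eta,C_\eta,C_\eta,\dots)\in\mathcal Q$ for each $\eta>0$ and large $C_\eta$. Thus $G\le1+(\tau+o(1))e^{-u}$, so $q(0)\to1$ and $\limsup q(1)\le\tau$. The constraint $F(\xi)\le1$ now forces $q(1)\to\tau$, and $q(t)\to\infty$ for each $t\ge2$. The Chernoff bounds give the convergence of $F$.

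By (i), $\mathbb E[T_1^3;T_1\ge2]=o(\mu)$. At a contact point $x>16$, Chebyshev's inequality gives $W_x(t\ge x/2)\ge3/4$. Hence $\mathbb E[X_1^3;X_1>16]=o(\mu)$. The contact points in $(0,16]$ tend to $\xi$, by (i) and the convergence of $F$. Since $\mathbb EX_1=\mu$, the remaining claims follow. ∎

**Lemma 5.** If $u$ is small and $k\ge14$, then both $\mathbb P[S=n]$ and $\mathbb E\bar W_{|X|}(n)$ equal
$$\frac1n\sqrt{\frac k{4\pi}}\,e^{-\varepsilon(k/2)}\big(1+O(\sqrt u)\big).$$

*Proof.* Let $P_0(t)=(1-e^{-u'})^{1/2}b_{1/2}(t)e^{-u't}$ be the negative binomial law with mean $\mu$. By Stirling's formula, $P_0^{*k}(n)$ has the stated form, and is of order $u/\sqrt k$.

Lemma 3 gives $u'=u(1+O(\sqrt u))$. With Lemma 2(i) and (8), this yields $\sum_t(1+ut)^2|P-P_0|(t)\le C\sqrt u$. The two laws have equal means, so with $s=\omega/u$,
$$|\widehat P(\omega)-\widehat P_0(\omega)|\le C\sqrt u\min\{1,s^2\}.\tag{30}$$

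Next let $\Pi(\omega)=\mathbb Ee_{X_1}(\omega)$. At a contact point, $\widehat W_x$ and $e_x$ agree to first order at $\omega=0$. Their difference is at most $C\omega^2(1+x)^{-2}$ for $x\le M$ by Lemma 2(ii), and at most $C\omega^2x^2$ otherwise. We have $\int(1+x)^{-2}d\nu\le C$ by Lemma 2(iii). For large $L$, Chebyshev's inequality and (26) give
$$\int_{x>M}x^2\,d\nu\le C\sum_{t>M/2}t^2q(t)e^{-ut}\le C.$$
Thus $|\Pi-\widehat P|\le C\sqrt u\,\omega^2$, and (30) also holds with $\Pi$ in place of $\widehat P$.

Now $|\widehat P_0(\omega)|=(1+4\mu(1+2\mu)(1-\cos\omega))^{-1/4}\le(1+cs^2)^{-1/4}$. For $|s|\le\pi/u$,
$$(1+cs^2)^{-1/8}-(1+cs^2)^{-1/4}\ge c'u^{1/4}\min\{1,s^2\}.$$
For small $u$, all three transforms are therefore bounded by $(1+cs^2)^{-1/8}$. The $n$th Fourier coefficients of $\widehat P^k$ and $\Pi^k$ differ from $P_0^{*k}(n)$ by at most
$$Cku^{3/2}\int_{\mathbb R}s^2(1+cs^2)^{-(k-1)/8}ds\le Cu^{3/2}k^{-1/2}.$$
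The first coefficient is $\mathbb P[S=n]$. By (9), the second differs from $\mathbb E\bar W_{|X|}(n)$ by at most $C\,\mathbb Ee^{-c|X|}\le C(C\sqrt u)^k$, which is also $O(u^{3/2}k^{-1/2})$. ∎

## Appendix D. Lemmas for the Proof of Theorem 1

In this appendix $k\ge2$ and $C_0$ are fixed.

**Lemma 6.** Suppose $|(\bar q(t)/q(t))^\lambda-1|\le C_0(1+t)^{-11}$ for all $t$. For $|x|=n$, put $\Phi(s)=\prod_iF(sx_i)$. Then, uniformly in $x$ and $q$,
$$\mathcal F(x)=\Phi(1)-\frac{\Phi''(1)}{2\alpha n}+O(n^{-2}).$$

*Proof.* By (6) and Fourier inversion,
$$\bar W_n(n)\mathcal F(x)=\frac1{2\pi}\int_{-\pi}^\pi e_n(\omega)e^{-in\omega}\Phi(e^{i\omega/\alpha})\,d\omega.$$
By (9) and the hypothesis, $\Delta_i=\widehat W_{x_i}-e_{x_i}$ and its first four derivatives are $O((1+x_i)^{-7})$. For a set $I$ of coordinates let $x_I=\sum_{i\in I}x_i$. Then $\Phi(e^{i\omega/\alpha})=\sum_Ie_{x_I}^{-1}\prod_{i\in I}\Delta_i$.

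Expand each summand to third order in $s-1$, where $s=e^{i\omega/\alpha}$. The Taylor coefficients are bounded. The remainder, multiplied by $|e_n|$, is at most $C\omega^4(1+x_I)^{-3}|e_{n-x_I}(\omega)|$. Its integral is at most
$$C(1+x_I)^{-3}(1+n-x_I)^{-5/2}\le Cn^{-5/2}.$$
Hankel's formula for $1/\Gamma$, on the circle of radius $\alpha n$, gives
$$\frac1{2\pi}\int_{-\pi}^\pi e_n(\omega)e^{-in\omega}s^j\,d\omega=\alpha p_{\alpha n}(\alpha n-j)+O(e^{-cn})\qquad(0\le j\le3).$$
After division by $\bar W_n(n)$, the powers $(s-1)^j$ for $j=0,1,2,3$ therefore contribute $1$, $0$, $-1/(\alpha n)$ and $2/(\alpha n)^2$, up to exponentially small errors. ∎

**Lemma 7.** Suppose $q=B(b_{1/2}+(2a-\frac14)b_{-1/2}+d)$ is positive and $|d(t)|\le C_0(1+t)^{-5/2}$. Then $e^{U-J}$ equals the right side of (11), with $\sum d(t)$, $-\sum t\,d(t)$ and $0$ in place of $\beta$, $\beta_1$ and $\beta_2$, and with a uniform remainder $O(n^{-2})$.

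*Proof.* With these values of $\beta$ and $\beta_1$, write $d=\beta b_0+\beta_1b_{-1}+r$. Then $r(t)=O(t^{-5/2})$ and $\sum r(t)=\sum t\,r(t)=0$. Convolution powers of $r$ have the same properties.

For any such sequence, $(r*b_s)(n)=O(n^{\max\{s,0\}-5/2})$. To see this, expand $b_s(n-t)$ to first order in $t$ for $t\le n/2$, and use $|r(t)|\le Cn^{-5/2}$ for $t>n/2$. So all terms of $q^{*k}(n)$ that contain $r$ are $O(n^{k/2-3})$, and
$$q^{*k}(n)=B^k\sum_{j=0}^3c_j\,b_{(k-j)/2}(n)+O(n^{k/2-3}).$$
Here $c_j$ is the coefficient of $z^j$ in $(1+\beta z+(2a-\frac14)z^2+\beta_1z^3)^k$. Now substitute
$$b_s(n)=\frac{n^{s-1}}{\Gamma(s)}\Big(1+\frac{s(s-1)}{2n}+O(n^{-2})\Big),$$
divide by $\bar q(n)$ using (8), and collect powers of $n^{-1/2}$. ∎

**Lemma 8.** Suppose $q$ satisfies (19) and $\nu$ satisfies (17) with $u=0$. Let $X$ have law $W_x(t)\nu(dx)/q(t)$. For each fixed integer $j\ge1$,
$$\mathbb E(X-t)^j=(t/\alpha)^{j/2}\,\mathbb EN^j+O\big((1+t)^{\lceil j/2\rceil-1}\big).$$

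*Proof.* The estimate holds for a Gamma variable $Y$ with shape $\alpha t+\frac12$ and rate $\alpha$, since $Y-t$ has bounded mean, variance $t/\alpha+O(1)$, and higher cumulants $O(1+t)$. By (17), for integers $i\ge0$,
$$\mathbb EX^{\alpha i}=\frac{r(t+i)}{r(t)}\,\mathbb EY^{\alpha i},\qquad r(t)=\frac{(t!\,q(t))^\alpha\alpha^{\alpha t}}{\Gamma(\alpha t+\frac12)}.$$
All moments are thus finite, and we may assume $t\ge1$. By (19) and Stirling's formula, $r$ has a positive limit, and its forward differences satisfy $\Delta^lr(t)=O(t^{-l-1})$ for $l\ge1$. Put $V=(X/t)^\alpha$ and $V_0=(Y/t)^\alpha$. Then
$$\mathbb E(V-1)^i=\sum_{l=0}^i\binom il\frac{\Delta^lr(t)}{r(t)}\,\mathbb E\big[V_0^l(V_0-1)^{i-l}\big]=\mathbb E(V_0-1)^i+O(t^{-(i+3)/2}).$$
Choose an even $i\ge j+3$. On $z\ge0$, the function $(z^{1/\alpha}-1)^j$ is a combination of the powers $(z-1)^l$ with $j\le l<i$, up to an error $O((z-1)^i)$. Hence $\mathbb E(X-t)^j=\mathbb E(Y-t)^j+O(t^{(j-3)/2})$. ∎

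## References

[1] L. L. Campbell, "A coding theorem and Rényi's entropy," *Inform. Control*, vol. 8, 1965.

[2] R. Sundaresan, "Guessing under source uncertainty," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[3] S. Yagli, Y. Altuğ and S. Verdú, "Minimax Rényi redundancy," *IEEE Trans. Inf. Theory*, vol. 64, 2018; arXiv:1701.01103.

[4] M. Bondaschi and M. Gastpar, "Alpha-NML universal predictors," arXiv:2202.12737.

[5] Q. Xie and A. R. Barron, "Minimax redundancy for the class of memoryless sources," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[6] Q. Xie and A. R. Barron, "Asymptotic minimax regret for data compression, gambling, and prediction," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[7] M. Baniasadi, A. Favano, L. Barletta and A. Dytso, "Sharper capacity bounds for the multinomial channel: Extended version," arXiv:2612.21294.

[8] W. Szpankowski, "On asymptotics of certain recurrences arising in universal coding," *Probl. Inf. Transm.*, vol. 34, 1998.

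[9] A. Orlitsky and N. P. Santhanam, "Speaking of infinity," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[10] W. Szpankowski and M. J. Weinberger, "Minimax pointwise redundancy for memoryless models over large alphabets," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[11] X. Yang and A. R. Barron, "Large alphabet compression and predictive distributions through Poissonization and tilting," arXiv:1401.3760.

[12] K. Hara and M. Hino, "Fractional order Taylor's series and the neo-classical inequality," *Bull. London Math. Soc.*, vol. 42, 2010.

[13] P. Jacquet and W. Szpankowski, "Analytical depoissonization and its applications," *Theoret. Comput. Sci.*, vol. 201, 1998.

[14] R. Sibson, "Information radius," *Z. Wahrsch. Verw. Gebiete*, vol. 14, 1969.

[15] B. Nakiboğlu, "The Rényi capacity and center," arXiv:1608.02424.

[16] A. Erdélyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, *Higher Transcendental Functions*, vol. III. McGraw-Hill, 1955.
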